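\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\avint}{\rlap{$-$}\!\int_{\Omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[A short proof of diffusion-driven blow-up]{A short proof of diffusion-driven blow-up for the non-local Gierer-Meinhardt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B44, 35K51; Secondary: 35B36, 35B50}
\keywords{Turing instability, shadow system, invariant regions, diffusion-driven blow-up}

\begin{abstract}
Kavallaris and Suzuki proved that a non-local reduction of the Gierer-Meinhardt system has radial solutions which blow up in finite time, although all its positive spatially homogeneous solutions converge to a stable equilibrium. We give a short proof of this theorem. A single inequality for the radial derivative is preserved throughout the ball for as long as the solution exists. It bounds the non-local term, and Jensen's inequality then forces blow-up. The proof works in every dimension and does not require the initial spike to be narrow. We also recover the blow-up rate, with no Sobolev restriction on the exponent.
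\end{abstract}

\maketitle

\section{Introduction}

Turing's theory of morphogenesis \cite{t52} predicts that a stable chemical equilibrium can lose its stability when the reactants diffuse at different speeds. A standard model of this {\it diffusion-driven instability} is the system of Gierer and Meinhardt \cite{gm72},
\[
u_t=\Delta u-u+\frac{u^p}{v^\alpha},\qquad \tau v_t=D\Delta v-v+\frac{u^r}{v^\beta},
\]
for an activator $u$ and an inhibitor $v$ in a bounded domain $\Om\subset\R^N$ with no flux across the boundary. Here $p>1$, $r,\alpha>0$ and $\beta>-1$. In the limit $D\to\infty$ the inhibitor depends only on time, and one obtains the {\it shadow system}. If moreover $\tau=0$, the inhibitor can be eliminated. With $\gamma=\alpha/(\beta+1)$ and $\avint=|\Om|^{-1}\int_\Om$, what remains is
\begin{align}
&u_t=\Delta u-u+\frac{u^p}{\left(\avint u^r\,dx\right)^\gamma} &&\text{in }\Om\times(0,T),\label{p1}\\
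&\frac{\partial u}{\partial\nu}=0 &&\text{on }\partial\Om\times(0,T),\label{p2}\\
&u(x,0)=u_0(x)>0 &&\text{in }\Om.\label{p3}
\end{align}
Under the {\it Turing condition}
\begin{equation}\label{turing}
\sigma:=1+r\gamma-p>0,
\end{equation}
every positive solution of the kinetic equation $u'=-u+u^{p-r\gamma}$ tends to $1$. Nevertheless, Kavallaris and Suzuki \cite[Theorems 3.7 and 8.1]{ks17} showed that small multiples of a sufficiently narrow spike lead to finite-time blow-up in a ball, provided that $N\ge3$, $1\le r\le p$, $p>\frac{N}{N-2}$ and $\frac{p-1}{r}>\frac2N$. This is the theorem we reprove.

Their argument follows Li and Ni \cite{ln09}, who treated $r=1$ using the initial data of Hu and Yin \cite{hy95} and the auxiliary function of Friedman and McLeod \cite{fm85}. Li and Yip \cite{ly14} obtained further blow-up results for shadow systems by integral estimates and by a fixed point argument. Related proofs for a stochastic system and for evolving domains appear in \cite{lx14} and \cite{kbm21}. By a much finer analysis, Duong, Kavallaris and Zaag \cite{dkz21} constructed blowing-up solutions with a prescribed profile in any smooth bounded domain, when $\frac{p-1}{r}>\frac2N$ and $\sigma\ne0$.

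In \cite{ks17} the Friedman-McLeod function carries a non-local factor and is used in a smaller ball, on whose boundary a separate gradient estimate is needed. Two-sided bounds for $\avint u^p$ are propagated for a short time by means of De Giorgi-Nash-Moser estimates. The spike is then made so narrow that the solution of a local comparison problem blows up within that time.

We keep the idea, common to \cite{hy95,ln09,ks17}, of controlling the non-local term by a Friedman-McLeod estimate. However, we give the auxiliary function a time-independent weight which vanishes at both the centre and the boundary of the ball. Trigonometric cut-offs of this kind are familiar from work on single-point blow-up, see \cite{cm89,s09}. The point of the present paper is that, for small data, the resulting inequality defines an invariant region for the non-local problem itself. The estimate therefore holds during the entire existence time, and blow-up follows by averaging the equation. The boundary gradient estimate, the two-sided bounds, the uniform regularity estimates and the comparison problem are no longer needed.

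Section \ref{sec:pre} fixes the notation and section \ref{sec:main} states the results. The blow-up theorem is proved in section \ref{sec:proof}. Section \ref{sec:rate} is a supplement on the time, location and rate of blow-up, and section \ref{sec:con} contains some closing comments.

\section{Preliminaries}\label{sec:pre}

From now on $\Om=B(0,1)\subset\R^N$ and $\rho=|x|$, so that $\Delta=\partial_\rho^2+\frac{N-1}{\rho}\partial_\rho$ on radial functions. We write $f_\pm=\max\{\pm f,0\}$ and denote the Neumann heat semigroup by $e^{t\Delta}$.

The reaction term in \eqref{p1} is locally Lipschitz on the set of positive functions in $C(\overline\Om)$, and the maximum principle gives $u\ge e^{-t}\min u_0$. Hence the standard local theory applies, see \cite[Chapter 7]{l95}. For positive $u_0\in C^1(\overline\Om)$ there is a unique maximal solution
\begin{equation}\label{reg}
u\in C\big([0,T);C(\overline\Om)\cap H^1(\Om)\big)\cap C^\infty\big(\overline\Om\times(0,T)\big).
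\end{equation}
It is radial if $u_0$ is, and $T<\infty$ implies $\|u(\cdot,t)\|_\infty\to\infty$ as $t\uparrow T$. The continuity in $H^1$ at $t=0$ follows from Duhamel's formula and $\|\nabla e^{t\Delta}f\|_2\le t^{-1/2}\|f\|_2$; it does not require $u_0$ to satisfy \eqref{p2}.

Let $u_0=\lambda\varphi$, where $\lambda>0$ and $\varphi\in C^1(\overline\Om)$ is radial with $\varphi\ge1$. Then $z=e^tu/\lambda$ satisfies
\begin{equation}\label{z}
z_t=\Delta z+K(t)z^p,\qquad \frac{\partial z}{\partial\nu}=0,\qquad z(\cdot,0)=\varphi,\qquad z\ge1,
\end{equation}
where
\begin{equation}\label{K}
K(t)=\lambda^{-\sigma}e^{\sigma t}\left(\avint z^r\,dx\right)^{-\gamma}
\end{equation}
is continuous on $[0,T)$.

\section{Main Results}\label{sec:main}

For $0<\delta<1$ and $a=\frac{2}{p-1}$, the spikes of \cite{hy95,ks17} are
\begin{equation}\label{spike}
\varphi_\delta(\rho)=\begin{cases}
\rho^{-a},&\delta\le\rho\le1,\\
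\left(1+\frac a2\right)\delta^{-a}-\frac a2\,\delta^{-a-2}\rho^2,&0\le\rho<\delta.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $N\ge1$, $r>0$ and $\frac2N<\frac{p-1}{r}<\gamma$. There is $\lambda_0=\lambda_0(N,p,r,\gamma)>0$ such that, for all $0<\lambda\le\lambda_0$ and all $0<\delta<1$, the solution of \eqref{p1}-\eqref{p3} with $u_0=\lambda\varphi_\delta$ blows up in finite time.
\end{theorem}

\begin{rem}
Theorem \ref{main} contains \cite[Theorems 3.7 and 8.1]{ks17}. The further assumptions made there, namely $N\ge3$, $1\le r\le p$, $p>\frac N{N-2}$ and $\delta\le\delta_0(\lambda)$, are not used.
\end{rem}

The second result describes the singularity.

\begin{theorem}\label{rate}
The solutions of Theorem \ref{main} blow up only at the origin, at a time $T\le C\lambda^\sigma\delta^2$ with $C=C(N,p,r,\gamma)$. For each of them there are $C_1,C_2>0$ such that
\[
C_1(T-t)^{-\frac1{p-1}}\le\|u(\cdot,t)\|_\infty\le C_2(T-t)^{-\frac1{p-1}},\qquad 0\le t<T.
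\]
\end{theorem}

\begin{rem}
This rate is obtained in \cite[Theorem 9.1]{ks17} for $N\ge3$ and $\max\{r,\frac N{N-2}\}<p<\frac{N+2}{N-2}$.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Since $\frac{p-1}r>\frac2N$, we can fix $q$ with
\begin{equation}\label{q}
1+\frac{2r}N<q<p.
\end{equation}
Set
\[
g(\rho)=\frac{\sin(\pi\rho^N)}{\rho^{N-1}},\qquad K_0=\frac{\pi^2N^2+2\pi Nq}{p-q}.
\]
The weight $g$ is smooth on $[0,1]$, with $g(0)=g(1)=0$, $g'(0)=\pi$ and $0<g\le\pi\rho$ in $(0,1)$. The identity $g'+\frac{N-1}\rho g=\pi N\cos(\pi\rho^N)$ and its derivative give
\begin{equation}\label{g}
g'\le\pi N,\qquad -\Delta g+\frac{N-1}{\rho^2}\,g=\pi^2N^2\rho^{2N-2}g\le\pi^2N^2g.
\end{equation}

\begin{lemma}\label{lem}
Let $z$ be as in \eqref{z}, let $0<\vep\le1$ and $0<t_1<T$, and put
\[
\psi=z_\rho+\vep g z^q.
\]
If $\psi(\cdot,0)\le0$ and $K\ge K_0$ on $[0,t_1]$, then $\psi\le0$ in $[0,1]\times[0,t_1]$.
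\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t-\Delta+\frac{N-1}{\rho^2}$. From \eqref{z} and $q>1$ we have
\[
\mathcal Lz_\rho=pKz^{p-1}z_\rho,\qquad (\partial_t-\Delta)z^q\le qKz^{p+q-1}.
\]
The product rule and \eqref{g} then yield
\[
\mathcal L\psi\le bz_\rho+\vep gz^q\left(\pi^2N^2+qKz^{p-1}\right),\qquad b:=pKz^{p-1}-2\vep qg'z^{q-1}.
\]
Substituting $z_\rho=\psi-\vep gz^q$ and using $1\le z^{q-1}\le z^{p-1}$, we obtain
\[
\mathcal L\psi-b\psi\le\vep gz^q\left(\pi^2N^2+2\pi Nqz^{q-1}-(p-q)Kz^{p-1}\right)\le0
\]
in $(0,1)\times(0,t_1]$. Here $b$ is bounded, and $\psi(0,t)=\psi(1,t)=0$ for $t>0$. Multiplying by $\rho^{N-1}\psi_+$ and integrating by parts, we see that $E(t)=\int_0^1\psi_+^2\rho^{N-1}d\rho$ satisfies $E'\le2\|b\|_\infty E$. By \eqref{reg}, $E(t)\to E(0)=0$ as $t\downarrow0$. Hence $E\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check the initial condition. With $m=\max\{\rho,\delta\}$, formula \eqref{spike} and the relation $a+2=ap$ give
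\[
\varphi_\delta'=-a\rho\,m^{-ap},\qquad 1\le m^{-a}\le\varphi_\delta\le\left(1+\tfrac a2\right)m^{-a}.
\]
Take $\vep=\frac a\pi\left(1+\frac a2\right)^{-p}<1$. Then $\vep g\varphi_\delta^q\le\vep\pi\rho\,\varphi_\delta^p\le-\varphi_\delta'$, that is, $\psi(\cdot,0)\le0$ for every $\delta$.

Next, let $t$ be any time at which $\psi(\cdot,t)\le0$. This inequality reads $(z^{1-q})_\rho\ge(q-1)\vep g$, and so
\begin{equation}\label{V}
z(\rho,t)\le V(\rho):=\left((q-1)\vep\int_0^\rho g(s)\,ds\right)^{-\frac1{q-1}},\qquad0<\rho\le1.
\end{equation}
The function $V$ is continuous on $(0,1]$ and is $O(\rho^{-2/(q-1)})$ as $\rho\downarrow0$. Thus $M:=\avint V^r dx$ is finite by \eqref{q}, and it does not depend on $t$, $\lambda$ or $\delta$. Define $\lambda_0$ by $\lambda_0^{-\sigma}M^{-\gamma}=2K_0$. For $\lambda\le\lambda_0$, \eqref{turing} and \eqref{K} show that
\begin{equation}\label{imp}
\psi(\cdot,t)\le0\quad\Longrightarrow\quad K(t)\ge\lambda^{-\sigma}M^{-\gamma}\ge2K_0.
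\end{equation}

In particular $K(0)\ge2K_0$. If there were a first time $t_1<T$ with $K(t_1)=K_0$, Lemma \ref{lem} would give $\psi(\cdot,t_1)\le0$, contradicting \eqref{imp}. Hence $K>K_0$ on $[0,T)$. By Jensen's inequality, the mean $\bar z=\avint z\,dx$ satisfies
\[
\frac{d\bar z}{dt}=K(t)\avint z^p\,dx\ge K_0\bar z^{\,p},\qquad\bar z(0)\ge1.
\]
Therefore $T\le\frac1{(p-1)K_0}<\infty$.
\end{proof}

\begin{rem}\label{flat}
The spike was used only to verify $\psi(\cdot,0)\le0$. Since $g\le C\rho(1-\rho)$, this inequality holds with a small $\vep$ for any radial $\varphi\in C^1(\overline\Om)$ such that $\varphi\ge1$ and $\varphi'\le-c\rho(1-\rho)$ for some $c>0$. All sufficiently small positive multiples of such a profile therefore lead to blow-up. An example is $\varphi=1+\eta(1+\cos\pi\rho)$, with $\eta>0$ as small as we please.
\end{rem}

\section{Blow-up rate and blow-up pattern}\label{sec:rate}

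We keep the notation of section \ref{sec:proof}. As $K>K_0$ on $[0,T)$, Lemma \ref{lem} shows that $\psi\le0$ for all $t<T$. Consequently \eqref{V} and the lower bound in \eqref{imp} hold up to the blow-up time. For the rate we use a variant of a second argument of Friedman and McLeod \cite{fm85}, arranged so that $K'$ does not appear.

\begin{proof}[Proof of Theorem \ref{rate}]
By \eqref{V} we have $u\le\lambda V(|x|)$, so the origin is the only blow-up point.

Put $\kappa=Na$, and note that $\kappa<K_0$. The function
\[
h=\Delta z+\kappa z^p=z_t-(K-\kappa)z^p
\]
satisfies, for $0<t<T$, the Neumann condition and
\begin{equation}\label{h}
h_t-\Delta h-pKz^{p-1}h=(K-\kappa)p(p-1)z^{p-2}|\nabla z|^2\ge0.
\end{equation}
We claim that $\|h_-(\cdot,t)\|_2\to0$ as $t\downarrow0$. By \eqref{spike}, $\varphi_\delta\in W^{2,\infty}(\Om)$,
\[
\Delta\varphi_\delta\ge-Na\,m^{-ap}\ge-\kappa\varphi_\delta^p\ \text{ a.e. in }\Om,\qquad \frac{\partial\varphi_\delta}{\partial\nu}=-a.
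\]
For $0\le\eta\in C(\overline\Om)$ and $\theta=e^{t\Delta}\eta\ge0$, Green's formula gives
\[
\int_\Om\eta\,\Delta e^{t\Delta}\varphi_\delta=\int_\Om\varphi_\delta\Delta\theta=\int_\Om\theta\Delta\varphi_\delta+a\int_{\partial\Om}\theta\ge-\kappa\int_\Om\eta\,e^{t\Delta}\varphi_\delta^p.
\]
Thus $\Delta e^{t\Delta}\varphi_\delta\ge-\kappa e^{t\Delta}\varphi_\delta^p$, and by Duhamel's formula
\[
h(\cdot,t)\ge\kappa\left(z^p(\cdot,t)-e^{t\Delta}\varphi_\delta^p\right)+\int_0^tK(s)\,\Delta e^{(t-s)\Delta}z^p(\cdot,s)\,ds.
\]
Both terms on the right tend to $0$ in $L^2(\Om)$, by \eqref{reg} and the spectral estimate $\|\Delta e^{s\Delta}f\|_2\le s^{-1/2}\|\nabla f\|_2$. This proves the claim.

Testing \eqref{h} with $h_-$ and applying Gronwall's inequality, we now get $h\ge0$. Together with \eqref{imp}, this yields $z_t\ge\frac12\lambda^{-\sigma}M^{-\gamma}z^p$. Integration over $(t,T)$ gives
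\begin{equation}\label{up}
T-t\le aM^\gamma\lambda^\sigma z(x,t)^{1-p},\qquad x\in\overline\Om,\quad 0\le t<T.
\end{equation}
Since $u=\lambda e^{-t}z$, this is the upper bound for the rate. At $(x,t)=(0,0)$, inequality \eqref{up} gives $T\le aM^\gamma\lambda^\sigma\delta^2$.

Finally, $z\ge1$ implies $K\le K_1:=\lambda^{-\sigma}e^{\sigma T}$. The solution of $y'=K_1y^p$ with $y(t)=\|z(\cdot,t)\|_\infty$ lies above $z$ at later times, so it blows up no later than $T$. Hence $\|z(\cdot,t)\|_\infty^{1-p}\le(p-1)K_1(T-t)$, which is the lower bound.
\end{proof}

\section{Conclusions}\label{sec:con}

The two hypotheses of Theorem \ref{main} have separate roles. The inequality $\frac{p-1}r>\frac2N$ makes $V^r$ integrable, so that the activator can concentrate at the origin while the inhibitor remains bounded. The Turing condition makes the coefficient $K$ large when the initial amplitude is small, and a large coefficient preserves the steepness of the profile. In biological terms, a low activator concentration produces too little inhibitor to stop the growth of its own peak. By Remark \ref{flat}, this can happen even when the initial distribution is nearly uniform.

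\end{document}
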